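\documentclass[12pt]{article}

\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\EE}{\mbox{\bf E}\,}
\newcommand{\PP}{\mbox{\bf P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\T}{{\cal T}}
\newcommand{\G}{{\cal G}}
\newcommand{\Ree}{\mbox{Re}\,}
\newcommand{\Imm}{\mbox{Im}\,}
\newcommand{\id}{{\rm id}}
\newcommand{\pa}{\partial}
\newcommand{\ee}{{\bf e}}
\def\eps{\varepsilon}
\def\til{\widetilde}
\def\lin{\overline}
\def\vphi{\varphi}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Schramm's principle \\on bordered Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
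We study random curves joining two boundary points of a compact bordered Riemann surface of any topological type. Suppose the law is conformally invariant, domain Markov and reversible, and converges to a non-degenerate limit when the surface is magnified at the starting point, locally uniformly in the moduli. We prove that the curve is then an SLE$_\kappa$ whose drift comes from a smooth partition function solving the null-vector equations. The driving function is not assumed to be a semimartingale, and the law is not assumed to be continuous in the moduli. For simple curves crossing a doubly connected domain, these properties and reflection symmetry leave exactly one parameter.
\end{abstract}

\section{Introduction}
O.\ Schramm \cite{S} arrived at SLE through a characterization. If a random curve between two boundary points of a simply connected domain is conformally invariant and has the domain Markov property, then its Loewner driving function is a multiple of Brownian motion. This is known as Schramm's principle. It explains why one family of curves describes the interfaces of so many lattice models.

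When D.\ Zhan introduced annulus SLE in \cite{Z1}, he called for a theory on multiply connected domains and general Riemann surfaces. He also pointed out the obstacle. A growing slit changes the conformal type, so the same properties no longer reduce the driving process to one parameter. Several definitions of SLE on surfaces have been given since. As far as we know, there has been no theorem saying that a conformally invariant interface has to be one of them.

We prove such a theorem. We add to Schramm's two properties reversibility, and a continuity property which says that a highly magnified surface looks like a half-plane. From these four we derive the stochastic differential equation, the partition function, its smoothness, its conformal weight and its central charge. For curves crossing a doubly connected domain we then determine the law completely.

\subsection{SLE in multiply connected domains}
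Annulus SLE$_\kappa$ is defined in \cite{Z1} by choosing a Brownian motion as the driving function. Bauer and Friedrich \cite{BF} observed that in a finitely connected domain the driving function and the moduli together form a Markov process. Chen and Fukushima \cite{CF} showed, under regularity conditions on this process, that it is a diffusion. Its speed and drift are essentially arbitrary functions of the moduli.

Conformal field theory suggests that the speed is constant, and that the drift is the logarithmic derivative of a partition function \cite{K2}\cite{FK}. Measures of this kind were constructed by Lawler \cite{L2} and Dub\'edat \cite{D2}; see also \cite{AB}. Zhan identified the limit of loop-erased random walk in finitely connected domains \cite{Z2}, and constructed a reversible SLE$_\kappa$ across an annulus for $\kappa\le4$ \cite{Z3}. The latter agrees with Lawler's measure \cite{L2}. We call it the Zhan--Lawler annulus SLE$_\kappa$.

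In the opposite direction, Dub\'edat \cite{D1} showed that commuting SLEs in a simply connected domain with marked points must come from a partition function. See \cite{KP}\cite{CHW} for further developments. In that approach one assumes from the start that the driving function is a Brownian motion plus a regular drift. In this paper that is the main thing to be proved.

\subsection{Definition of conformal Markov families}
A {\it marked surface} $(\Sigma,a,b)$ is a compact connected bordered Riemann surface with two distinct boundary points. We fix a topological type other than the disc. Finitely connected plane domains with non-degenerate boundary components are included by adding their prime ends.

A {\it chart} at $a$ of radius $R$ is a conformal map $z$ from a neighborhood of $a$ in the double of $\Sigma$, not containing $b$, onto $\{|z|<R\}$. It must send $a$ to $0$, and the part in $\Sigma$ to $\{\Imm z\ge0\}$. A {\it state} $y=(\Sigma,a,b,z_a,z_b)$ is a marked surface with disjoint charts at $a$ and $b$.

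We consider curves from $a$ to $b$ which, in every chart at $a$ and until they leave it, generate a chordal Loewner chain
$$\pa_t g_t(z)=\frac2{g_t(z)-W_t},\qquad g_0(z)=z,$$
with a continuous driving function $W$. This holds for all {\it simple} curves, by which we mean injective curves that meet $\pa\Sigma$ only at their ends. Write $f_t=g_t-W_t$. Removing the hull at time $t$, moving $a$ to the tip, and replacing $z_a$ by $f_t\circ z_a$, we get a new state $y_t$.

\begin{Definition} A conformal Markov family assigns measurably to each marked surface of the given type a law $\PP_{\Sigma,a,b}$ on such curves, with the following properties.\\
{\rm(CI)} The laws are preserved by conformal maps between marked surfaces.\\
{\rm(DM)} Given the curve up to a stopping time at which it has not yet left a chart, the rest has the law assigned to the slit surface.\\
{\rm(R)} The reversal of $\PP_{\Sigma,a,b}$ is $\PP_{\Sigma,b,a}$.\\
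{\rm(C)} There is a law $\nu$ on $C[0,\infty)$ with the following property. If $(\Sigma_n,a_n,b_n)$ stay in a compact subset of the moduli space, and we use charts at $a_n$ whose radii tend to $\infty$, then the driving functions converge in law to $\nu$.\\
The family is non-degenerate if $\nu$ is not concentrated on the zero function.
\end{Definition}

In (C) we stop the curve at half the radius of the chart, and use the topology of locally uniform convergence. The magnified surfaces in (C) tend to the half-plane in the Carath\'eodory sense. So (C) is a special case of continuity of the law in the domain. It involves no rate of convergence and no absolute continuity.

\subsection{Main results}
Let $\T$ be the universal cover of the moduli space of marked surfaces. Let $\T_{j,k}$ be the bundle over $\T$ that records the $j$-jet of $z_a$ and the $k$-jet of $z_b$. These are simply connected smooth manifolds. Each state is given a lift to $\T$, which is followed continuously when the state moves.

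For a function $F$ on some $\T_{j,k}$, let $D_aF$ be its derivative when $a$ moves along the boundary at unit speed in $z_a$, the chart being translated with it. Let $2E_aF(y)$ be the derivative of $F(y_t)$ at $t=0$ when $W\equiv0$. Let $H$ be the boundary Poisson kernel of $\Sigma$, normalized to be $(x-x')^{-2}$ in the half-plane. In the chart $z_a$, put
$$S_a=\lim_{x,x'\to0}\left(H(x,x')-(x-x')^{-2}\right).$$
Define $D_b$, $E_b$ and $S_b$ in the same way. For $\kappa>0$, let
$$h=\frac{6-\kappa}{2\kappa},\qquad c=(3\kappa-8)h.$$

\begin{Theorem} For every non-degenerate conformal Markov family there are $\kappa>0$ and a positive $C^\infty$ function $Z$ on $\T_{1,1}$, unique up to a constant factor, with the following properties.\\
(i) If the chart $z$ at $a$ or at $b$ is replaced by $\vphi\circ z$, then $Z$ is multiplied by $\vphi'(0)^{-h}$.\\
(ii) $Z$ solves the null-vector equations
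\begin{equation}\frac\kappa2D_a^2Z+2E_aZ=cS_aZ,\qquad \frac\kappa2D_b^2Z+2E_bZ=cS_bZ.\label{null}\end{equation}
(iii) For every state $y$, until the curve leaves the chart,
\begin{equation}dW_t=\sqrt\kappa\,dB_t+\kappa\,(D_a\ln Z)(y_t)\,dt,\label{sde}\end{equation}
where $B$ is a standard Brownian motion. The same holds for the reversed curve, with $D_b$ in place of $D_a$.
\end{Theorem}

\begin{Corollary} Let $\tau$ be the exit time from a compact subdisc of the chart. Up to time $\tau$, the law of the curve is equivalent to that of chordal SLE$_\kappa$ in the half-plane. The density is
$$\frac{Z(y_\tau)}{Z(y)}\exp\Big(-c\int_0^\tau S_a(y_t)\,dt\Big).$$
\end{Corollary}

Thus the local equivalence with ordinary SLE, proved in \cite{Z1} for one process, holds for every family in our class. The second theorem gives the reduction to a single parameter.

\begin{Theorem} Consider a non-degenerate conformal Markov family of simple curves joining the two boundary components of doubly connected domains. Let $e^\omega$ be the factor gained by $Z$ when $a$ goes once around its boundary component. Then $\kappa\le4$, and the family is determined by $\kappa$ and $\omega$. It is invariant under conjugate conformal maps iff $\omega=0$, and then it is the Zhan--Lawler annulus SLE$_\kappa$.
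\end{Theorem}

Condition (C) is necessary for the conclusion of Theorem 1.1. Indeed, by the Koebe estimates, the drift in (\ref{sde}) is $O(1/R)$ in a chart of radius $R$, locally uniformly in the moduli. Without reversibility, (C) gives little. For example, drive the annulus Loewner equation of modulus $p$ in \cite{Z1} by $\sqrt\kappa B_t+F(p-t)-F(p)$, where $F$ is a fixed nowhere differentiable $2/3$-H\"older function. The hulls are conformally invariant and Markov, and the magnified driving functions tend to $\sqrt\kappa B$. But by the Cameron--Martin theorem, the law is singular w.r.t.\ annulus SLE$_\kappa$ on every time interval.

We do not treat the degenerate case $\kappa=0$. Outside the setting of Theorem 1.2, we do not decide which solutions of (\ref{null}) come from curves that end at $b$.

\subsection{Some comments about the proof}
By (C), the mean $m_t=\EE[W_t]$ is $o(\sqrt t)$. We need to improve this to $O(t)$. Reversibility makes $m_t$, as a function of the state, harmonic for the growth from the other end. We show that such harmonic functions are H\"older continuous in the moduli. This gives $m_{2t}\approx2m_t$ with a small relative error, and the existence of the drift follows (Section 3).

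At that stage the growth from $b$ is only known to be weakly close to SLE on small scales, so no theorem about differential operators applies. Instead we couple two such growths scale by scale, until the two slit surfaces become conformally equivalent (Section 6). For true Brownian motion and its iterated time integrals, couplings of this type go back to \cite{KPr} and the works cited there.

In Section 4 we construct $Z$. The commutation idea is Dub\'edat's \cite{D1}. Our drift is only known to be continuous, so we put the relations in a linear form that makes sense for distributions. To integrate them we borrow an argument on meromorphic vector fields from conformal field theory \cite{BS}\cite{TUY}. Smoothness comes last, from hypoellipticity, as in \cite{D2}\cite{KV}. Theorem 1.2 is proved in Section 5 by the path exchange of Karlin and McGregor \cite{KM}.

\section{Deterministic deformations of a surface}
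\subsection{Gluing}
Fix a state $y_0$ whose charts have radius $4$. Any state takes this form after its charts are dilated. Constants below may depend on $y_0$.

Let $\cal B$ be the real Banach space of bounded analytic functions on $\{1/2<|z|<2\}$ that commute with conjugation. Suppose $g\in\cal B$ is close to the identity. Remove $\{|z_a|<1\}$ from the double, and use $g$ to attach the Jordan domain bounded by the image of the unit circle. Take $0$ as the new marked point, and the identity as the new chart. Doing the same at $b$ with $g'$, we get a state $y_0\cdot(g,g')$. Gluing by $g$ and then by $f$ is the same as gluing by $f\circ g$. Gluing by the Loewner map $f_t$ produces $y_t$.

For $n\in\Z$, let $\ell^a_n$ be the derivative at $\eps=0$ under gluing at $a$ by $z+\eps z^{n+1}$. Then $D_a=-\ell^a_{-1}$ and $E_a=\ell^a_{-2}$. Define $\ell^b_n$ similarly. We recall the following facts, known as Virasoro uniformization. See \cite{K1}\cite{BS}, and Section 2.4 of \cite{D2} for bordered surfaces. The first is a consequence of the Ahlfors--Bers theorem.

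\vskip 2mm
\noindent(G1) The image of $y_0\cdot(g,g')$ in $\T_{j,k}$ is a smooth function of $(g,g')$.

\noindent(G2) Each $\ell^a_n$ takes smooth functions on $\T_{j,k}$ to smooth functions on $\T_{j+|n|,k}$, and $[\ell^a_m,\ell^a_n]=(n-m)\ell^a_{m+n}$. The same holds at $b$, and $[\ell^a_m,\ell^b_n]=0$.

\noindent(G3) The $\ell^a_n$ and $\ell^b_n$ span the tangent space of $\T_{j,k}$. A combination $\sum v^a_n\ell^a_n+\sum v^b_n\ell^b_n$ vanishes iff there is a real meromorphic vector field on the double, regular off $\{a,b\}$, whose coefficient of $z^{n+1}\pa_z$ is $v^a_n$ at $a$ for $n<j$, and $v^b_n$ at $b$ for $n<k$. Dually, the cotangent space consists of the real quadratic differentials $q$ with poles of order at most $j+1$ at $a$ and $k+1$ at $b$. The pairing of $q$ with $\ell_n$ is a fixed multiple of the residue of $z^{n+1}q(z)$.
\vskip 2mm

A quadratic differential whose Laurent series at one point is zero must vanish. So (G3) has two consequences. The $\ell^b_n$, $n\in\Z$, already span the tangent space of $\T_{j,k}$, and so do the $\ell^a_n$. And for some $d\ge2$, the vectors $\ell^b_{-1},\dots,\ell^b_{-d}$ span the tangent space of $\T_{4,0}$ at $y_0$. We fix such a $d$.

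\subsection{Small gluing maps}
Let $\G$ be the group of real series $g(z)=z+\sum_{j\ge1}e_j(g)z^{1-j}$ that converge near $\infty$. Let $\rho(g)$ be the infimum of those $r$ for which $g$ is univalent and $|g(z)-z|\le r$ on $\{|z|>r\}$. Directly from the definition and Cauchy's estimates,
\begin{equation}\begin{array}{c}\rho(f\circ g)\le\rho(f)+\rho(g),\qquad \rho(g^{-1})\le2\rho(g),\\[2mm]
\sup_j|e_j(g)|^{1/j}\le\rho(g)\le4\sup_j|e_j(g)|^{1/j}.\end{array}\label{rho}\end{equation}
For a Loewner chain, $\rho(f_t)$ is at most a constant times the radius of the hull, and that radius is at most a constant times $\sqrt t+\sup_{u\le t}|W_u|$. See Chapters 3 and 4 of \cite{L1}.

Fix a small $r_0>0$. We say that a state is {\it near} $y_0$ if it is $y_0\cdot(g,g')$ with $\rho(g),\rho(g')\le r_0$. Let $\Phi(g)$ be the image of $y_0\cdot(\id,g)$ in $\T_{4,0}$. We measure distances there in a fixed coordinate system.

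\begin{Lemma} Suppose $\rho(g)\le r_0$.\\
(i) For every $\zeta$ close to $\Phi(g)$, there is $f\in\G$ with $\Phi(f\circ g)=\zeta$ and $\rho(f)\le C|\zeta-\Phi(g)|^{1/d}$.\\
(ii) If $\rho(f)\le\delta\le r_0$, there is $\til f\in\G$ such that $\Phi(\til f\circ g)=\Phi(f\circ g)$, $e_j(\til f)=0$ for $j>d$, and $|e_j(\til f)-e_j(f)|\le C\delta^{d+1}$ for $j\le d$.\\
The maps $f$ in (i) and $\til f$ in (ii) can be chosen measurably.
\end{Lemma}
{\bf Proof.} Consider the maps $f$ with $e_j(f)=0$ for $j>d$. By the choice of $d$ and (G1), $(e_1,\dots,e_d)\mapsto\Phi(f\circ g)$ is a submersion near $0$, uniformly in $g$, if $r_0$ is small. The implicit function theorem and (\ref{rho}) give (i). In (ii), dropping the terms of $f$ with $j>d$ changes $f\circ g$ by $O(\delta^{d+1})$ in $\cal B$. So it changes $\Phi(f\circ g)$ by $O(\delta^{d+1})$. This is undone by a change of the same order in $e_1,\dots,e_d$. $\Box$

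\begin{Lemma} Let $z$ and $z'$ be charts of radius at least $1$ at the same point. Suppose $\vphi=z'\circ z^{-1}$ satisfies $1/2\le\vphi'(0)\le2$.\\
(i) $\vphi$ is defined and univalent on a disc about $0$ whose radius is an absolute constant.\\
(ii) Suppose moreover that $\vphi(z)=z+O(z^5)$. Let $W$ and $W'$ drive the same curve in the two charts, and let $u(t)$ be the time-change. While the hull has radius at most $\delta$, where $\delta$ is small, we have
$$W'_{u(t)}=W_t+O(\delta^5),\qquad u'(t)=1+O(\delta^4).$$
\end{Lemma}
{\bf Proof.} The universal cover of the double is a plane domain. Lift the two inverse charts to it. Then (i) follows from Koebe's distortion and one-quarter theorems.

For (ii), let $\til g_u$ be the Loewner maps in the chart $z'$, and $\vphi_t=\til g_{u(t)}\circ\vphi\circ g_t^{-1}$. From \cite{LSW} we have, for any change of chart,
\begin{equation}W'_{u(t)}=\vphi_t(W_t),\quad u'(t)=\vphi_t'(W_t)^2,\quad (\pa_t\vphi_t)(W_t)=-3\vphi_t''(W_t).\label{change}\end{equation}
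Dilate both charts by $1/\delta$. Then $\vphi$ is within $O(\delta^4)$ of the identity on any fixed disc. Interpolate between $\vphi$ and the identity in a large fixed annulus. Now $\vphi_t$ extends by reflection to a quasiconformal map of the plane, with $\vphi_t(z)-z\to0$ at $\infty$. Its Beltrami coefficient is $O(\delta^4)$, and is supported in a fixed bounded set at distance at least $1$ from $W_t$. Hence $\vphi_t(z)-z=O(\delta^4)$, and by Cauchy's estimate $\vphi_t'(W_t)=1+O(\delta^4)$. Undoing the dilation gives (ii). $\Box$

\section{Equivalence with chordal SLE}
From now on we fix a non-degenerate conformal Markov family.

\subsection{The driving function on small scales}
\begin{Lemma} The measure $\nu$ is the law of $\sqrt\kappa B$ for some $\kappa>0$. \end{Lemma}
{\bf Proof.} This is Schramm's argument. Since (C) applies to all sequences, the law of $\eps^{-1}W_{\eps^2\cdot}$ tends to $\nu$ as $\eps\to0$, uniformly over the states near $y_0$. So $\nu$ is invariant under Brownian scaling. Start from $y_0$ and fix $t$. With probability tending to $1$, the state at time $\eps^2t$ is near $y_0$. By (DM), the conditional law of the later rescaled increments also tends to $\nu$. Thus $\nu$ describes a continuous scale invariant process with stationary independent increments. $\Box$
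\vskip 2mm
In the rest of this section, we stop $W$ when $|W_t|\vee\sqrt t$ reaches a constant much smaller than $r_0$. All estimates are uniform over the states near $y_0$. By (C), there is $A$ such that for small $t$, and from every state reached before the stopping, $W$ moves by $A\sqrt t$ within time $t$ with probability at most $1/2$. Applying (DM) repeatedly, we get
\begin{equation}\PP[\sup_{u\le t}|W_u|\ge kA\sqrt t\,]\le2^{-k},\qquad k\ge1.\label{tail}\end{equation}
So $\EE|W_t-W_u|^n\le C_n|t-u|^{n/2}$ for every $n$. By Kolmogorov's criterion, the $2/5$-H\"older constant of $W$ has bounded expectation. Write $m_t(y)=\EE[W_t]$ for the curve started from $y$. From (\ref{tail}) and Lemma 3.1,
\begin{equation}|m_t(y)|\le C\sqrt t,\qquad \EE[W_t^2]=\kappa t+o(t).\label{mom}\end{equation}

\begin{Lemma} If $y$ and $y'$ are near $y_0$ and have the same image in $\T_{4,0}$, then $|m_t(y)-m_t(y')|\le Ct^{26/25}$. \end{Lemma}
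{\bf Proof.} By (CI), we may let $W$ and $W'$ drive the same curve in two charts with the same $4$-jet. By (\ref{tail}), we have $|W|\le t^{2/5}$ on $[0,2t]$ outside an event of probability $O(t^2)$. In that case Lemma 2.2, with $\delta=Ct^{2/5}$, gives $W'_t=W_v+O(t^2)$ for some $v$ with $|v-t|\le Ct^{13/5}$. Now use the H\"older bound and $\frac25\cdot\frac{13}5=\frac{26}{25}$. $\Box$

\subsection{Existence of the drift}
By a {\it randomized} stopping time we mean one that may also use an independent random variable. The next proposition is the key step. We prove it in Section 6.

\begin{Proposition} There is $\alpha>0$ such that for every $r>0$ there are $r',C>0$ with the following property. Suppose $\rho(g),\rho(g')\le r'$. Then the reversed curves in $y_0\cdot(\id,g)$ and $y_0\cdot(\id,g')$ can be stopped at randomized stopping times and coupled, so that the resulting states $y_0\cdot(\id,G)$ and $y_0\cdot(\id,G')$ satisfy $\rho(G),\rho(G')\le r$ and
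$$\PP[\Phi(G)\ne\Phi(G')]\le C|\Phi(g)-\Phi(g')|^\alpha.$$
\end{Proposition}

\begin{Proposition} There is a continuous function $\theta_a$ on $\T_{2,0}$ such that for every state, until the curve leaves the chart,
\begin{equation}dW_t=\sqrt\kappa\,dB_t+\kappa\,\theta_a(y_t)\,dt.\label{sde2}\end{equation}
When $z_a$ is replaced by $\vphi\circ z_a$, the value of $\theta_a$ becomes
\begin{equation}\theta_a/\vphi'(0)-h\vphi''(0)/\vphi'(0)^2.\label{conn}\end{equation}
\end{Proposition}
{\bf Proof.} We may assume that $\alpha$ is irrational and less than $2/25$. Let $\zeta_0=\Phi(\id)$. For $\zeta$ close to $\zeta_0$, Lemma 2.1 gives $g_\zeta$ with $\Phi(g_\zeta)=\zeta$, and $\rho(g_\zeta)\to0$ as $\zeta\to\zeta_0$. Let
$$M_t(\zeta)=m_t(y_0\cdot(\id,g_\zeta)).$$
By Lemma 3.2, $m_t(y)=M_t(\zeta)+O(t^{26/25})$ for every $y$ near $y_0$ with image $\zeta$.

Condition on the reversed curve up to the stopping time of Proposition 3.1. By (R) and (DM), the remaining curve has the law assigned to the slit surface. The chart at $a$ is not affected. Hence
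$$m_t(y_0\cdot(\id,g))=\EE[m_t(y_0\cdot(\id,G))],$$
and similarly for $g'$. Given a small neighborhood $V$ of $\zeta_0$, choose $r$ so that $\rho(G)\le r$ implies $\Phi(G)\in V$. Proposition 3.1 then gives a smaller neighborhood $V'$ such that
\begin{equation}|M_t(\zeta)-M_t(\zeta')|\le C|\zeta-\zeta'|^\alpha\sup_V|M_t|+Ct^{26/25},\qquad\zeta,\zeta'\in V'.\label{holder}\end{equation}

Now we grow the curve from $a$. Let $y=y_0\cdot(\id,g_\zeta)$. By (DM) and (\ref{tail}),
$$m_{2t}(y)=m_t(y)+\EE[m_t(y_t)]+O(t^2).$$
By (G1), the image of $y_t$ in $\T_{4,0}$ is within $C(\sqrt t+\sup_{u\le t}|W_u|)$ of $\zeta$. So on a neighborhood $V''$ of $\zeta_0$ with closure in $V'$, formulae (\ref{tail}) and (\ref{holder}) give
\begin{equation}|M_{2t}-2M_t|\le Ct^{\alpha/2}\sup_V|M_t|+Ct^{26/25}.\label{double}\end{equation}

Let $t$ run over the negative powers of $2$. Suppose $\sup_V|M_t|=O(t^\sigma)$ for some $\sigma\le1$. Then (\ref{double}) gives
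\begin{equation}\left|\frac{M_{2t}}{2t}-\frac{M_t}t\right|\le Ct^{\sigma+\alpha/2-1}\quad\mbox{on }V''.\label{cauchy}\end{equation}
If $\sigma+\alpha/2\ne1$, summing over the scales shows that $\sup_{V''}|M_t|=O(t^{\min\{1,\sigma+\alpha/2\}})$. By (\ref{mom}) we may start with $\sigma=1/2$. Since $\alpha$ does not depend on $V$, we reach $\sigma=1$ after shrinking the neighborhood finitely many times. One more use of (\ref{cauchy}) shows that $M_t/t$ converges uniformly near $\zeta_0$. Call the limit $\kappa\theta_a$. By (\ref{holder}), it is H\"older continuous.

Together with (\ref{mom}) and (DM), this says that an increment of $W$ over a dyadic time $t$ has conditional mean $\kappa\theta_at+o(t)$ and conditional second moment $\kappa t+o(t)$. The errors are uniform while the state is near $y_0$ and its image is close to $\zeta_0$. Sum over finer and finer dyadic partitions. We find that, until the state leaves this set, $W_t-\kappa\int_0^t\theta_a(y_u)du$ is a continuous martingale with quadratic variation $\kappa t$. This is (\ref{sde2}).

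The state $y_0$ was arbitrary up to a dilation. So for every state $y$ the driving function has an initial drift $\kappa\theta_a(y)$. It\^o's formula and (\ref{change}) give (\ref{conn}), because $\kappa/2-3=-\kappa h$. Thus $\theta_a$ is a continuous function on $\T_{2,0}$. Finally, if (\ref{sde2}) holds up to a stopping time before the exit from the chart, then by (DM) it holds a little longer. It also passes to increasing limits of such times, by continuity. So it holds until the exit. $\Box$
\vskip 2mm
By (R), the driving function of the reversed curve satisfies the same equation with a continuous function $\theta_b$ on $\T_{0,2}$.

\section{The partition function}
Let $\cal D$ be the union over $k$ of the spaces of distributions on $\T_{k,k}$. We identify a distribution with its pull-backs to higher jets. By (G2), the operators $\ell^a_n$ and $\ell^b_n$ act on $\cal D$. At each of $a$ and $b$ we write
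$$L=\frac\kappa2D^2+2E,\qquad\chi=D\theta+\theta^2\in\cal D.$$

\subsection{Commutation relations}
\begin{Lemma} The following identities hold in $\cal D$, and also with $a$ and $b$ exchanged:
$$D_a\theta_b=D_b\theta_a,\qquad D_b\chi_a=-\frac4\kappa E_a\theta_b,\qquad E_b\chi_a=E_a\chi_b.$$
\end{Lemma}
{\bf Proof.} By gluing Laurent polynomials to $y_0$, choose a smooth family of states $y(\lambda)$ such that $\lambda$ is a local coordinate on $\T_{4,4}$. Let $W$ and $W'$ drive the curve from $a$ and from $b$, with maps $f_u$ and $f'_v$. Stop each of them, with its clock, as in Section 3.1. For a function $F$ on $\T_{2,2}$, write $F(u,v)=F(y(\lambda)\cdot(f_u,f'_v))$.

We can compute the joint law of $W[0,t]$ and $W'[0,t']$ by conditioning on either end. By (DM), (R), Proposition 3.2 and Girsanov's theorem, this gives two formulae for its density w.r.t.\ two independent stopped Brownian motions of speed $\kappa$. Equating the logarithms, we find that for such Brownian motions, almost surely,
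\begin{equation}\begin{split}
&\int_0^t[\theta_a(u,t')-\theta_a(u,0)]\,dW_u-\frac\kappa2\int_0^t[\theta_a^2(u,t')-\theta_a^2(u,0)]\,du\\
&\quad=\int_0^{t'}[\theta_b(t,v)-\theta_b(0,v)]\,dW'_v-\frac\kappa2\int_0^{t'}[\theta_b^2(t,v)-\theta_b^2(0,v)]\,dv.
\end{split}\label{two}\end{equation}
This identity is linear in the four continuous functions $\theta_a$, $\theta_a^2$, $\theta_b$ and $\theta_b^2$. Integrate it against a test function $\psi(\lambda)$. By the stochastic Fubini theorem, (\ref{two}) holds with each of these functions $F$ replaced by
$$\lin F(f,f')=\int\psi(\lambda)F(y(\lambda)\cdot(f,f'))\,d\lambda.$$
For $(f,f')$ close to the identity, $\lambda\mapsto y(\lambda)\cdot(f,f')$ is a submersion to $\T_{2,2}$ that depends smoothly on $(f,f')$. A change of variables therefore shows that $\lin F$ is smooth. Its derivatives $D$ and $L$ at the identity are the distributions $DF$ and $LF$ tested against $\psi$.

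So It\^o's formula applies to $\lin F$. As $t'\to0$, it gives
\begin{align*}
\EE[\lin F(u,t')-\lin F(u,0)\,|\,W]&=t'L_b\lin F(u,0)+o(t'),\\
\EE[W'_{t'}(\lin F(u,t')-\lin F(u,0))\,|\,W]&=\kappa t'D_b\lin F(u,0)+o(t'),
\end{align*}
and similarly at $a$. Multiply the averaged identity (\ref{two}) in turn by $W_tW'_{t'}$, $W_t$, $W'_{t'}$ and $1$. Take expectations, divide by $tt'$, and let $t,t'\to0$. We get
$$D_b\theta_a=D_a\theta_b,\quad L_b\theta_a=-\frac\kappa2D_a(\theta_b^2),\quad L_a\theta_b=-\frac\kappa2D_b(\theta_a^2),\quad L_b(\theta_a^2)=L_a(\theta_b^2).$$
Operators at $a$ commute with those at $b$. Hence
\begin{align*}
D_b\chi_a&=D_a^2\theta_b-\frac2\kappa L_a\theta_b=-\frac4\kappa E_a\theta_b,\\
L_b\chi_a&=-\frac\kappa2D_a^2(\theta_b^2)+L_a(\theta_b^2)=2E_a(\theta_b^2).
\end{align*}
So $2E_b\chi_a=L_b\chi_a-\frac\kappa2D_b^2\chi_a=2E_a(\theta_b^2+D_b\theta_b)=2E_a\chi_b$. $\Box$

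\subsection{Construction of $\ln Z$}
If $Z$ exists, then at each of $a$ and $b$ the quantities $\beta_n=\ell_n\ln Z$ must be
\begin{equation}\beta_n=0\ \ (n\ge1),\qquad\beta_0=-h,\qquad\beta_{-1}=-\theta,\qquad\beta_{-2}=\frac c2S-\frac\kappa4\chi.\label{beta}\end{equation}
We take this as a definition. Formal sums $\ell+\beta$, where $\ell$ is a linear combination of the $\ell^a_n$ and $\ell^b_n$, and $\beta\in\cal D$, form a Lie algebra with bracket
$$[\ell+\beta,\ell'+\beta']=[\ell,\ell']+(\ell\beta'-\ell'\beta).$$
No product of distributions occurs here.

\begin{Lemma} There are $\beta^a_n,\beta^b_n\in\cal D$, $n\le-3$, such that the elements $\Lambda_n=\ell_n+\beta_n$, $n\in\Z$, satisfy the commutation relations in (G2). \end{Lemma}
{\bf Proof.} The function $S_b$ does not depend on $a$ or $z_a$. Hadamard's variational formula reads $E_aH(x,x')=-H(x,a)H(a,x')$, so $E_aS_b=-H(a,b)^2=E_bS_a$. Also, $\theta_b$ and $\chi_b$ do not depend on $z_a$. These facts and Lemma 4.1 give $[\Lambda^a_m,\Lambda^b_n]=0$ for $m,n\ge-2$.

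Let $\cal A$ be the Lie algebra generated by the constants and the $\Lambda^a_n$, $n\ge-2$. It contains a lift of every $\ell^a_n$, and commutes with the corresponding algebra at $b$. So an element of ${\cal A}\cap\cal D$ is killed by all $\ell^b_n$. These span the tangent spaces, so that element is a constant. Thus the lifts are unique up to constants.

We now work at $a$. Under a change of chart, $S$ becomes $(S-{\cal S}\vphi(0)/6)/\vphi'(0)^2$, where $\cal S$ is the Schwarzian derivative. From this and (\ref{conn}),
$$\ell_0\theta=-\theta,\quad\ell_1\theta=-2h,\quad\ell_2\theta=0,\quad\ell_0S=-2S,\quad\ell_2S=-1.$$
It follows that $\ell_0\chi=-2\chi$ and $\ell_2\chi=3\ell_1\theta=-6h$. In particular, $[\Lambda_0,\Lambda_n]=n\Lambda_n$ for $n\ge-2$. For $n\le-3$, let $\Lambda_n$ be the unique lift of $\ell_n$ with this property.

The difference $[\Lambda_m,\Lambda_n]-(n-m)\Lambda_{m+n}$ is a constant, and bracketing with $\Lambda_0$ multiplies it by $m+n$. So it vanishes unless $n=-m$. In that case call it $k_m$. As usual, the Jacobi identity shows that $k_m$ is a linear combination of $m$ and $m^3$. But
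$$k_1=\ell_1\beta_{-1}-2h=0,\qquad k_2=\ell_2\beta_{-2}-4h=-\frac c2+\frac{3\kappa h}2-4h=0.$$
So all $k_m$ vanish. The same argument applies at $b$. $\Box$

\begin{Lemma} There is a distribution $u$ on $\T_{1,1}$ such that $\ell^a_nu=\beta^a_n$ and $\ell^b_nu=\beta^b_n$ for all $n$. \end{Lemma}
{\bf Proof.} Let $v$ be a pair of Laurent series $\sum v_nz^{n+1}\pa_z$, one at $a$ and one at $b$. We require finitely many negative terms, and coefficients that are smooth functions on the jet spaces. Put $\ell(v)=\sum v_n\ell_n$ and $\beta(v)=\sum v_n\beta_n$, summing over both points. Call $v$ {\it global} if, at each state, it is the expansion of a real meromorphic vector field on the double that is regular off $\{a,b\}$. Then $\ell(v)=0$ by (G3). If $v$ and $w$ are global, and $[v,w]$ is their bracket on the surface, Lemma 4.2 gives
$$\beta([v,w])=\sum w_n\,\ell(v)\beta_n-\sum v_n\,\ell(w)\beta_n=0.$$

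We claim that every global $v$ is locally a finite sum of such brackets. Let ${\cal O}_N$ and ${\cal V}_N$ be the spaces of real meromorphic functions and vector fields on the double with poles only at $a$ and $b$, of order at most $N$. For large $N$ they are smooth vector bundles over $\T$. For a vector field $w$ and functions $f$ and $g$,
$$2f\,w(g)\,w=[w,fgw]+[fw,gw].$$
Fix a surface. By the Riemann--Roch theorem, for large $N_0$ the fields $w(g)w$, with $w\in{\cal V}_{N_0}$ and $g\in{\cal O}_{N_0}$, have no common zero off $\{a,b\}$, and attain the maximal pole order $N_1=3N_0+1$ at $a$ and at $b$. By Serre's vanishing theorem, their products with ${\cal O}_N$ span ${\cal V}_{N+N_1}$ for all large $N$. A bundle map that is onto at one point has a smooth right inverse nearby. This proves the claim.

Thus $\beta(v)=0$ for all global $v$. Since $\beta_n=0$ for $n\ge1$, (G3) shows that $\beta(v)=0$ whenever $\ell(v)$ vanishes on $\T_{1,1}$. Let $x^i$ be local coordinates on $\T_{1,1}$, and choose $v_i$ with $\ell(v_i)x^j=\delta_i^j$. The form $\Omega=\sum\beta(v_i)\,dx^i$, defined on a higher jet space, does not depend on these choices, and $\Omega(\ell_n)=\beta_n$. Lemma 4.2 says that $d\Omega$ vanishes on every pair of the $\ell_n$. So $\Omega$ is closed. A closed form involving only the $dx^i$ does not depend on the other variables. Hence $\Omega$ is a closed form on the simply connected manifold $\T_{1,1}$, and $\Omega=du$. $\Box$

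\subsection{Proof of Theorem 1.1}
By (\ref{beta}), at each of $a$ and $b$ we have
\begin{equation}\ell_0u=-h,\qquad Du=\theta,\qquad Lu=cS-\frac\kappa2\theta^2.\label{u}\end{equation}
It remains to show that $u$ is smooth. Choose a smooth family of states $y(w)$, where $w$ is a local coordinate on the moduli space of $(\Sigma,b)$. Let $y(w,\xi)$ be obtained by moving $a$ to the point $z_a=\xi$ and translating the chart. Then $(w,\xi)$ is a local coordinate on $\T$. Since $\ell_0u=-h$, the terms of (\ref{u}) are smooth along the fibers of the jet bundles, so we may restrict them to this family.

There $D_a=\pa_\xi$, and $E_au$ equals $Xu$ plus a smooth function, for some smooth vector field $X$ on $\T$. So with ${\cal L}=\frac\kappa2\pa_\xi^2+2X$ and some smooth $F$,
\begin{equation}\pa_\xi u=\theta_a,\qquad{\cal L}u=F-\frac\kappa2\theta_a^2.\label{gauge}\end{equation}
By (G3), the $w$-components of $X$ are fixed multiples of $q_i(\xi)$, where the $q_i$ are the linearly independent quadratic differentials that represent the $dw^i$. Bracketing with $\pa_\xi$ differentiates them. No non-trivial combination of the $q_i$ vanishes to infinite order. So $\pa_\xi$ and $X$ satisfy H\"ormander's bracket condition.

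We use two results on such operators. If ${\cal L}u\in L^2_{loc}$, then $u\in L^2_{loc}$ \cite{H}. If moreover ${\cal L}u$ is locally bounded, then $u$ is locally H\"older continuous (\cite{RS}, Theorem 18). Thus our $u$ is continuous.

Let $u_\eps$ be a mollification of $u$. Then $u_\eps\to u$ and $\pa_\xi u_\eps\to\theta_a$ locally uniformly. Since $\pa_\xi^2$ has constant coefficients, Friedrichs' lemma gives ${\cal L}u_\eps\to{\cal L}u$ in $L^2_{loc}$. Let $\eps\to0$ in
$${\cal L}e^{u_\eps}=e^{u_\eps}\Big({\cal L}u_\eps+\frac\kappa2(\pa_\xi u_\eps)^2\Big).$$
By (\ref{gauge}), $Z=e^u$ solves ${\cal L}Z=FZ$ as a distribution. By H\"ormander's theorem \cite{H}, $Z$ is smooth.

Now (i) and (ii) follow from (\ref{u}), and (iii) is Proposition 3.2. Conversely, (i)--(iii) determine $\ell^a_n\ln Z$ for $n\ge-2$, hence for all $n$. So $Z$ is unique up to a factor. $\Box$
\vskip 2mm
\noindent{\bf Proof of Corollary 1.1.} Suppose $W=\sqrt\kappa B$. By It\^o's formula and (\ref{null}), the stated density is the stochastic exponential of $\int\theta_a(y_t)\,dW_t$. The integral $\int_0^\tau\theta_a(y_t)^2dt$ is finite for every continuous driving function. So Girsanov's theorem gives the equivalence and the density. $\Box$

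\section{Doubly connected domains}
In this section we prove Theorem 1.2. Since SLE$_\kappa$ is not simple for $\kappa>4$ \cite{RoS}, Corollary 1.1 gives $\kappa\le4$.

Let $\St_p=\{0<\Imm z<p\}$. We represent the annulus of modulus $p$ as $\St_p/2\pi\Z$, with $a=x\in\R$ and $b=ip$. Then $(p,x)$ is a global coordinate on $\T$. Using the charts $z-x$ and $ip-z$, we view $Z$ as a function of $(p,x)$. By the uniqueness in Theorem 1.1,
$$Z(p,x+2\pi)=e^\omega Z(p,x)$$
for some $\omega\in\R$.

Parameterize the curve as in \cite{Z1}, so that the slit annulus at time $t<p$ has modulus $p-t$. Lift the annulus Loewner map to the strip. It sends the tip to some $\xi_t\in\R$, and $ip$ to some $q_t+i(p-t)$. The state at time $t$ is $(p-t,x_t)$, where $x_t=\xi_t-q_t$ is continuous. The lift of the curve that starts from $x$ ends at $ip+2\pi J$ for a random integer $J$.

\begin{Lemma} Almost surely on $\{J=0\}$, there are times $t$ arbitrarily close to $p$ with $x_t=0$. \end{Lemma}
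{\bf Proof.} Chordal SLE$_\kappa$ visits any open sector at $0$ in the half-plane with positive probability. By scaling and Blumenthal's law, it a.s.\ does so at arbitrarily small times. Fix $\eta>0$, and apply Corollary 1.1 to the reversed curve. We find points $z$ of the lifted curve arbitrarily close to $ip$, with $\Ree z$ of either sign, such that $p-\Imm z<\eta|\Ree z|$. Replace such a $z$ by the highest point of the lifted curve on the same vertical line. Let $t$ be the time at which $z$ is visited. Then $t$ is close to $p$.

Remove all lifts of the curve up to time $t$ from $\St_p$, and double the result across the line $\Imm z=p$. This gives a simply connected domain, which the Loewner map sends onto $\St_{2(p-t)}$. The other lifts stay away from $ip$, so the vertical segment from $z$ to its mirror image lies in this domain. The hyperbolic geodesic with the same ends is the preimage of the vertical segment over $\xi_t$. By the Gehring--Hayman theorem (\cite{P}, Theorem 4.20), its length is at most $C(p-\Imm z)$ for an absolute constant $C$.

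So if $\eta<1/C$, the geodesic crosses the line $\Imm z=p$ on the same side of $ip$ as $z$. The Loewner map is increasing along that line. Hence $x_t$ has the sign of $\Ree z$. Both signs occur at times arbitrarily close to $p$. $\Box$
\vskip 2mm
\noindent{\bf Proof of Theorem 1.2.} Let $Q_{p,x}$ be the restriction of $Z(p,x)\PP_{p,x}$ to $\{J=0\}$, and let $Z_0(p,x)$ be its total mass. By (DM), up to time $t<p$ we have
\begin{equation}Q_{p,x}=Z_0(p-t,x_t)\,\mu^t_{p,x},\qquad\mbox{where }\ \mu^t_{p,x}=\frac{Z(p,x)}{Z(p-t,x_t)}\,\PP_{p,x}.\label{Q}\end{equation}
Applying Corollary 1.1 in successive charts, we see that $\mu^t_{p,x}$ depends on the family only through $\kappa$.

The reflection $z\mapsto-\lin z$ turns our family into a conformal Markov family with the same $\kappa$, and with partition function $Z(p,-x)$. Let $Q^*$ be the sum of the measures $Q$ of these two families. Then (\ref{Q}) holds for $Q^*$ with the even function $Z_0^*(p,x)=Z_0(p,x)+Z_0(p,-x)$. Moreover, $Q^*_{p,0}$ is invariant under the reflection.

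Now take any family as in the theorem with this $\kappa$, and denote its measures and masses by $Q'$ and $Z_0'$. Suppose $Q'_{p,x}$ and $Q^*_{p,x^*}$ are non-zero. Let $(x_t)$ and $(x^*_t)$ be independent samples from the normalized measures. We claim that they a.s.\ meet before time $p$.

By Lemma 5.1, we may wait until a time $T_1$ with $x^*_{T_1}=0$, and then until a time $T_2$ with $x_{T_2}=0$. Given the whole path $(x_t)$, and $(x^*_t)$ up to $T_1$, the law of $x^*_{T_2}$ is symmetric. So the two paths meet in $[T_1,T_2]$ with conditional probability at least $1/2$. This can be repeated indefinitely, and the claim follows.

Let $T$ be the first meeting time. By (\ref{Q}) and optional stopping, the measures $Q'_{p,x}\times Q^*_{p,x^*}$ and $Q^*_{p,x}\times Q'_{p,x^*}$ give the same mass to $\{T<p\}$. Indeed, at time $T$ both carry the same factor $(Z_0'Z_0^*)(p-T,x_T)$. By the claim, both are concentrated on $\{T<p\}$. So for all $x$ and $x^*$,
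$$Z_0'(p,x)Z_0^*(p,x^*)=Z_0^*(p,x)Z_0'(p,x^*).$$
Neither function vanishes identically in $x$, because $\PP_{p,x}[J=j]=\PP_{p,x-2\pi j}[J=0]$. Hence $Z_0'=k(p)Z_0^*$ with $k(p)>0$. Taking total masses in (\ref{Q}) gives $k(p)=k(p-t)$. So $k$ is constant.

Thus, up to a constant factor, $Z_0$ depends only on $\kappa$. Summing over the values of $J$, we get
$$Z(p,x)=\sum_{j\in\Z}e^{\omega j}Z_0(p,x-2\pi j).$$
So $\kappa$ and $\omega$ determine $Z$, and by Corollary 1.1 they determine the family. The reflection changes $\omega$ to $-\omega$. Therefore the family is symmetric iff $\omega=0$.

The Zhan--Lawler annulus SLE$_\kappa$ is a symmetric family of simple curves that satisfies (CI), (DM) and (R), and it is driven by $\sqrt\kappa B$ plus a smooth drift \cite{Z3}\cite{L2}. So it also satisfies (C), and it is the family with $\omega=0$. $\Box$

\section{Coupling of two surfaces}
It remains to prove Proposition 3.1. We use only Section 2 and Lemma 3.1. All curves in this section grow from $b$, and we write $y_0\cdot g$ for $y_0\cdot(\id,g)$. By (R), the properties (DM) and (C) apply to these curves.

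\subsection{One step of the coupling}
If $\rho(f)\le\delta$, we think of $y_0\cdot g$ and $y_0\cdot(f\circ g)$ as being at distance $\delta$. One step is likely to reduce this distance by a factor $\vartheta$, and never increases it by more than a factor $K$. The point is that $K$ does not depend on $\vartheta$.

\begin{Lemma} There is $K>1$ such that for every $\vartheta\in(0,1)$ there is $\delta_*>0$ with the following property. Suppose $\rho(g)\le r_0/2$ and $\rho(f)\le\delta\le\delta_*$. Then the curves in $y_0\cdot g$ and $y_0\cdot(f\circ g)$ can be stopped at randomized stopping times, with hulls of radius at most $K\delta$, and coupled as follows. If $\psi$ and $\psi'$ are their Loewner maps, there is $f^+\in\G$ such that
$$\Phi(\psi'\circ f\circ g)=\Phi(f^+\circ\psi\circ g),\qquad\rho(f^+)\le K\delta,\qquad\PP[\rho(f^+)\le\vartheta\delta]\ge\frac34.$$
The construction is measurable in $(g,f,\delta)$.
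\end{Lemma}
{\bf Proof.} Let $\ee(g)=(e_1(g),\dots,e_d(g))$. The coefficient $e_j(f\circ g)$ is $e_j(f)+e_j(g)$ plus a polynomial in the coefficients of lower index. So composition induces a polynomial group law on $\R^d$ that preserves Lebesgue measure. The rescaled map $\ee_\eps(g)=(\eps^{-j}e_j(g))_{j\le d}$ is also a homomorphism from $\G$ to this group.

For the driving function $\sqrt\kappa B$, the process $\ee(f_t)$ is a diffusion on $\R^d$ with generator $\frac\kappa2\ell_{-1}^2+2\ell_{-2}$. Here $\ell_{-1}$ and $\ell_{-2}$ are invariant vector fields, and they generate the whole Lie algebra. By H\"ormander's theorem, the law of this process at an independent exponential time has a smooth density off the origin. It has no atom at the origin, since $e_2(f_t)=2t$. So if $U$ is independent and uniform on $[0,1]$, the law $\lambda$ of $\ee(f_U)$ is absolutely continuous.

Translations are continuous in $L^1$. So we can fix $R>1$ such that $\lambda$ is within $1/20$ in total variation of its right translate by any $x$ with $|x_j|\le R^{-j}$, $1\le j\le d$. Fix also $A>1$ with $\PP[\sup_{[0,1]}|\sqrt\kappa B|\ge A]\le1/20$.

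Let $\eps=R\delta$. Stop each curve at time $\eps^2U$, with its own independent $U$, or when its driving function reaches $\pm A\eps$, whichever comes first. Put $f^*=\psi'\circ f\circ\psi^{-1}$. By (\ref{rho}), $\rho(f^*)$ and the radii of the hulls are at most $K\delta$, where $K$ depends only on $A$ and $R$. Clearly $\psi'\circ f\circ g=f^*\circ\psi\circ g$.

Divide $\R^d$ into cubes of side $\eta$. By (C) and Lemma 3.1, as $\delta\to0$ the laws of $\ee_\eps(\psi)$ and $\ee_\eps(\psi')$ converge weakly, uniformly in $g$ and $f$, to a law within $1/20$ of $\lambda$ in total variation. The vector $x=\ee_\eps(f)$ satisfies $|x_j|\le R^{-j}$. So any subsequential limits of the laws of $\ee_\eps(\psi)$ and $\ee_\eps(\psi'\circ f)$ have a common absolutely continuous part of mass at least $17/20$. That part does not charge the faces of the cubes. Hence for small $\delta$, the maximal coupling of the cubes puts $\ee_\eps(\psi)$ and $\ee_\eps(\psi'\circ f)$ in the same cube with probability at least $3/4$.

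Both vectors lie in a fixed bounded set. So on this event $|\ee_\eps(f^*)|\le C\eta$, that is, $|e_j(f^*)|\le C\eta\eps^j$ for $j\le d$. Apply Lemma 2.1 (ii) to $f^*$, and call the result $f^+$. Its coefficients vanish for $j>d$. If $\eps\le\eta$, then for $j\le d$,
$$|e_j(f^+)|\le C\eta\eps^j+C\eps^{d+1}\le2C\eta\eps^j.$$
By (\ref{rho}), $\rho(f^+)\le4(2C\eta)^{1/d}R\delta$. This is at most $\vartheta\delta$ if $\eta$ was chosen small enough. When the cubes are different, we take $f^+=f^*$. $\Box$

\subsection{Proof of Proposition 3.1}
Choose $\gamma\in(0,1]$ with $K^\gamma\le2$, and then $\vartheta$ with $\vartheta^\gamma\le1/4$. We may assume that $r$ is small and that $\Phi(g)\ne\Phi(g')$. Let $r'\le\delta_*$ be much smaller than $r$. We construct a Markov chain $(g_k,g_k',f_k,\delta_k)$ such that
\begin{equation}\Phi(g_k')=\Phi(f_k\circ g_k),\qquad\rho(f_k)\le\delta_k.\label{chain}\end{equation}
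Here $y_0\cdot g_k$ and $y_0\cdot g_k'$ are the two slit surfaces after $k$ steps. Start with $g_0=g$ and $g_0'=g'$. Lemma 2.1 (i) provides $f_0$, with $\delta_0=C|\Phi(g)-\Phi(g')|^{1/d}$.

If $\delta_0+\cdots+\delta_k>r'$, we stop and say that the coupling has failed. Otherwise we make one more step. By (\ref{chain}), there is a conformal map from $y_0\cdot g_k'$ to $y_0\cdot(f_k\circ g_k)$ that preserves the marked points and the $4$-jet at $a$. By (CI), we may grow the second curve in the latter surface and carry it back. So Lemma 6.1 applies. Put $g_{k+1}=\psi\circ g_k$ and $f_{k+1}=f^+$, and let $y_0\cdot g_{k+1}'$ be the second slit surface. Let $\delta_{k+1}=\vartheta\delta_k$ if $\rho(f^+)\le\vartheta\delta_k$, and $\delta_{k+1}=K\delta_k$ otherwise. Then (\ref{chain}) holds for $k+1$.

We check that the slits stay small. As long as $\rho(g_k),\rho(g_k')\le r$, (G1) shows that the two charts at $b$ used for the second surface have derivative ratio in $[1/2,2]$. By Lemma 2.2 (i), the new hull has radius $O(\delta_k)$ in both charts. So each step increases $\rho(g_k)$ and $\rho(g_k')$ by at most $C\delta_k$. By induction, both remain below $(1+C)r'\le r$.

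Let $G$ and $G'$ be the last values of $g_k$ and $g_k'$ if the coupling fails, and their limits otherwise. The chain can be generated from the first curve and independent uniform variables: at each step, read $\psi$ from the curve and sample the rest from its conditional law. The successive times, and so their limit, are then randomized stopping times of the first curve. The same is true of the second curve. If the coupling does not fail, then $\delta_k\to0$, and (\ref{chain}) gives $\Phi(G)=\Phi(G')$.

It remains to bound the probability of failure. Set $\delta_k=0$ for the indices that the chain does not reach. By Lemma 6.1,
$$\EE[\delta_{k+1}^\gamma]\le\Big(\vartheta^\gamma+\frac14K^\gamma\Big)\EE[\delta_k^\gamma]\le\frac34\,\EE[\delta_k^\gamma].$$
Since $(\sum\delta_k)^\gamma\le\sum\delta_k^\gamma$, we get
$$\PP\Big[\sum_k\delta_k>r'\Big]\le4(\delta_0/r')^\gamma.$$
This proves the proposition with $\alpha=\gamma/d$, which does not depend on $r$. $\Box$

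\end{document}
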